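\documentclass{amsart}
\usepackage{amsmath,amssymb,thmtools,thm-restate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dr}{\Delta^{\mathrm{reg}}}
\newcommand{\Di}{\Delta^{\mathrm{id}}}

\title{Handlebody Complements of Least Volume in 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact orientable 3-manifold of Heegaard genus $g$ whose boundary consists of $k\geq 0$ tori. For every $n\geq 2$ with $n>g$, we find the least volume of a hyperbolic complement of a genus $n$ handlebody in $M$. It depends only on $n$ and $k$, and the condition $n>g$ cannot be weakened to $n\geq g$. The proof extends Miyamoto's sharp volume bound to manifolds with cusps. When $M$ has boundary of higher genus, we determine the least volume up to an error that is bounded in $n$.
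\end{abstract}

\maketitle

\section{Introduction}

Throughout, 3-manifolds are connected and orientable, and their boundary spheres have been filled with balls. A compact 3-manifold is \emph{tg-hyperbolic} if the complement of its boundary tori has a complete hyperbolic metric of finite volume with totally geodesic boundary. The complement of a handlebody always means the closure of the complement.

Myers \cite{Myers} found a knot with tg-hyperbolic exterior in every compact 3-manifold $M$. Adams, Gomez-Paz, Kang, Krause, Li, Marple and Tan \cite{Adams} did the same for handlebodies of each genus $n\geq2$; this can also be deduced from \cite{Myers2}. They introduced the \emph{volume spectrum} of $M$, whose $n$th term $v_n^{min}(M)$ is the least volume of a tg-hyperbolic complement of a genus $n$ handlebody in $M$.

Here we strengthen their existence theorem by finding handlebodies whose complements have the least possible volume. The answer is given by the number $V(n,k)$ of Definition \ref{def:V}. This is the common volume of the manifolds in the class $\mathcal M_{n,k}$ of Frigerio, Martelli and Petronio \cite{FMP1,FMP2}, which have $k$ cusps and geodesic boundary of genus $n$. Let $v_3=1.01494\ldots$ and $v_8=3.66386\ldots$ be the volumes of the regular ideal tetrahedron and octahedron. Then
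\[
V(n,0)=n\left(v_8-3\int_0^{\pi/3n}\operatorname{arccosh}\frac{\cos t}{2\cos t-1}\,dt\right),
\]
and $V(n,k)=(n-k)v_8+5kv_3+O(1/n)$ by work of Nigomedyanov \cite{Nig}. We write $g(M)$ for the least genus of a Heegaard splitting of $M$ with a handlebody on one side.

\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $M$ be a compact orientable 3-manifold whose boundary consists of $k\geq0$ tori and $m\geq0$ surfaces of higher genus, and let $n\geq2$.
\begin{enumerate}
\item If $m=0$ and $n>g(M)$, then $M$ contains a genus $n$ handlebody whose complement is tg-hyperbolic of volume $V(n,k)$, and
\[ v_n^{min}(M)=V(n,k). \]
\item For any $m$, if $n>g(M)-2\chi(M)$, then
\[ V(n-\chi(M),k)\leq v_n^{min}(M)\leq V(n-\chi(M)+m,k). \]
\end{enumerate}
\end{restatable}

So the spectra of any two closed manifolds agree from some point on, and $v_n^{min}(M)=v_8n+O(1)$ for every $M$. For $S^3$ and the lens spaces, the theorem gives every term with $n\geq2$, starting with $V(2,0)\approx6.452$. We do not determine the exact value when $m>0$. The theorem also lets us remove solid tori along with the handlebody.

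\begin{restatable}{cor}{toricor}\label{cor:tori}
Let $\partial M$ consist of $k\geq 0$ tori, let $a\geq0$, and let $n>\max\{1,g(M),k+a\}$. The least volume of a tg-hyperbolic complement in $M$ of a disjoint union of $a$ solid tori and one genus $n$ handlebody is $V(n,k+a)$.
\end{restatable}

The lower bounds come from the following result, which shows that the manifolds in $\mathcal M_{n,k}$ minimize volume for their boundary.

\begin{restatable}{thm}{lowerthm}\label{thm:lower}
Let $N$ be a tg-hyperbolic 3-manifold with $k$ cusps, and suppose that $n=1-\chi(N)$ is at least $\max\{2,k\}$. Then $\vol(N)\geq V(n,k)$.
\end{restatable}

The case $k=0$ is due to Miyamoto \cite{Miy}, following Kojima and Miyamoto \cite{KM} for $n=2$. We know of no earlier proof for any $k\geq1$. On the side of constructions, Thurston's knotted Y \cite{Th} realizes $V(2,0)$ in $S^3$. The Dehn fillings computed in \cite{FMP2} already give the existence half of Corollary \ref{cor:tori} when $a\geq1$.

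Finally, the range of $n$ in Theorem \ref{thm:main}(1) is the best possible in terms of Heegaard genus.

\begin{restatable}{thm}{sharpthm}\label{thm:sharp}
If $M$ is the connected sum of $g$ copies of $S^1\times S^2$, then $v_n^{min}(M)>V(n,0)$ for $2\leq n\leq g$.
\end{restatable}

Our strategy is to work on one side of a Heegaard surface, so that the gluing map plays no role. Section \ref{sec:prelim} describes the tetrahedra we use. In Section \ref{sec:arc}, we find an arc in a compression body whose exterior is built from very few of them. In Section \ref{sec:cusps}, we show that the cusps of a manifold with geodesic boundary have disjoint neighborhoods of area $\pi$. This lets us treat the cusps one at a time in Section \ref{sec:volume}, where we prove Theorem \ref{thm:lower}. Section \ref{sec:main} proves the main theorem, and Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

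\section{Preliminaries}\label{sec:prelim}

A \emph{compression body} $C$ is a connected manifold obtained from balls and a product $S\times[0,1]$ by attaching 1-handles away from $\partial_-C=S\times\{0\}$. Here $S$ is a closed surface without sphere components, possibly empty. The \emph{genus} of $C$ is the genus of its remaining boundary component $\partial_+C$. The genus and $\partial_-C$ determine $C$ up to homeomorphism.

Assign positive angles to the edges of a tetrahedron, with sum at most $\pi$ at each vertex. There is a unique hyperbolic tetrahedron with these dihedral angles, in which a vertex is ideal if its sum is $\pi$ and is truncated at right angles otherwise \cite{FP}. Schl\"afli's formula says that the derivative of the volume with respect to the angle at an edge of finite length $\ell$ is $-\ell/2$.

\begin{definition}
For $0<\zeta\leq\pi/3$ and $0<\theta<\pi/3$, let $\Delta(\zeta,\theta)$ be the tetrahedron with angle $\zeta$ at the three edges through one vertex, the \emph{apex}, and with the acute angle $\eta(\zeta,\theta)$ at the other three, where
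\[ \sin\eta(\zeta,\theta)=2\cos(\zeta/2)\sin(\theta/2). \]
Put $\Dr_\theta=\Delta(\theta,\theta)$, $\Di_\theta=\Delta(\pi/3,\theta)$ and $\eta=\eta(\pi/3,\theta)$.
\end{definition}

The tetrahedron $\Dr_\theta$ is regular, and $\Di_\theta$ has an ideal apex. In $\Delta(\zeta,\theta)$, the face opposite the apex is a right-angled hexagon. It meets the truncation triangles in sides of length $b$, where $\cosh(b/2)=1/(2\sin(\theta/2))$. Hence it does not depend on $\zeta$. Its other three sides have length $2r$, where
\begin{equation}\label{eq:r}
\cosh 2r=\frac{\cos\theta}{2\cos\theta-1}.
\end{equation}
This is an increasing bijection between $\theta\in(0,\pi/3)$ and $r\in(0,\infty)$. As $\theta\to0$, we have $\vol(\Dr_\theta)\to v_8$ and $\vol(\Di_\theta)\to\frac52v_3$; see \cite[Section 4]{Nig}.

\begin{definition}\label{def:V}
For $n\geq\max\{2,k\}$, let $\theta_{n,k}$ be the unique solution $\theta$ of $(n-k)\theta+k\eta=\pi/3$, and put
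\[ V(n,k)=(n-k)\vol(\Dr_{\theta_{n,k}})+2k\vol(\Di_{\theta_{n,k}}). \]
\end{definition}

The equality case of Miyamoto's theorem is needed only in Section \ref{sec:sharp}.

\begin{thm}[Miyamoto \cite{Miy}; see also \cite{FMP1}]\label{thm:miy}
A compact hyperbolic 3-manifold with geodesic boundary, Euler characteristic $1-n$ and volume $V(n,0)$ has an ideal triangulation with $n$ tetrahedra and one edge.
\end{thm}

\section{Arcs in Compression Bodies}\label{sec:arc}

A \emph{block} is either an oriented tetrahedron or the cone on a one-vertex triangulation of a closed oriented surface of genus $h\geq1$. Such a cone consists of $4h-2$ tetrahedra. By the triangles and edges of a block we mean those of its boundary surface. We glue triangles in pairs, always reversing orientation. Removing open neighborhoods of the vertices then gives a compact oriented 3-manifold.

To find the edge classes we \emph{follow} an edge: we pass through one of its two triangles to the edge glued to it, leave that edge through its other triangle, and continue.

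\begin{definition}
A \emph{bead} is a block with all but two of its triangles glued in pairs, such that:
\begin{enumerate}
\item following the three sides of one free triangle leads to the three sides of the other, and these three paths visit every edge of the block;
\item the resulting bijection of sides comes from an orientation-preserving map between the two free triangles.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:bead}
There is a bead whose block is a tetrahedron, and for each $h\geq1$ there is one whose block is a cone on a surface of genus $h$.
\end{lemma}

\begin{proof}
In the tetrahedron $0123$, glue $012\mapsto130$. The paths are $02\to01\to13$, $03\to12$ and $23$. They give the map $023\mapsto132$, which extends to an even permutation and so preserves orientation.

For $h=1$, take the two-triangle torus with no gluings. The bijection of sides comes from a rotation by $\pi$.

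To raise the genus by one, cut the surface along an edge, producing sides $e'$ and $e''$. Insert four triangles whose sides, in positive cyclic order, are
\[ (e',e'',d),\qquad (d,f,g),\qquad (f,a,b),\qquad (g,a,b). \]
The last three form a one-holed torus with boundary $d$, and the new surface again has one vertex. Glue the first triangle to the third by $(e',e'',d)\mapsto(b,a,f)$, and the second to the fourth by $(d,f,g)\mapsto(g,b,a)$. The path through the old edge now runs through $e',b,f,d,g,a,e''$. Nothing else changes, so we still have a bead.
\end{proof}

\begin{construction}\label{con:N}
Let $h_1,h_2,\dots$ be a finite list of positive integers, possibly empty. Let $n\geq2$ satisfy
\[ t:=n-\sum_j(3h_j-2)\geq1. \]
Take a bead of genus $h_j$ for each $j$, together with $t-1$ tetrahedral beads and a central tetrahedron $0123$. There is at least one bead. Consider the maps
\[ x_-:012\mapsto130,\qquad x_+:012\mapsto310,\qquad y:023\mapsto321. \]
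The first reverses orientation and the other two preserve it.

Suppose we join two faces of the central tetrahedron by a chain of an odd number of beads. Following edges along the chain induces an orientation-preserving map between these faces. By rotating the last gluing, we can obtain any of the three such maps.

If the number of beads is odd, put them all in a chain inducing $y$, and glue $012$ to $013$ by $x=x_-$. If it is even, divide them into two odd chains inducing $y$ and $x=x_+$. (This is the pattern of the Gieseking manifold.) Following edges gives, respectively,
\begin{gather*}
01\xrightarrow{x}13\xrightarrow{y^{-1}}03\xrightarrow{x^{-1}}12\xrightarrow{y^{-1}}23\xrightarrow{y^{-1}}02\xrightarrow{x}01,\\
01\xrightarrow{x}13\xrightarrow{y^{-1}}03\xrightarrow{x^{-1}}02\xrightarrow{y}23\xrightarrow{y}12\xrightarrow{x}01.
\end{gather*}
In both cases all edges of all blocks become a single edge $e$. Call the resulting manifold $N$.
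\end{construction}

\begin{lemma}\label{lem:arc}
Let $C$ be the compression body of genus $n-1$ for which the components of $\partial_-C$ have genera $h_j$. Then $N$ is the exterior of an arc in $C$ with both ends on $\partial_+C$.
\end{lemma}

\begin{proof}
Let $W$ be the exterior of $e$ in $N$. Each block meets $W$ in a ball or a thickened surface, and these pieces are joined along one disk for each pair of glued triangles. So $W$ is a compression body. A tetrahedral bead adds $1$ to its genus, a bead of genus $h$ adds $h+(2h-2)$, and the two face pairings of the central tetrahedron add $2$. The genus of $W$ is therefore $n+1$.

We recover $N$ by attaching a 2-handle along the meridian $\mu$ of $e$, which crosses the boundary of each disk three times. Let $D$ and $D'$ be the disks in the faces $013$ and $123$. Both edge cycles begin $01\to13\to03\xrightarrow{x^{-1}}$. Thus $\mu$ has a subarc $\omega$ that enters the central tetrahedron through $D$, crosses $D'$ exactly once, and next meets $D$ when leaving through it.

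We now make a wave move. Join the ends of $\omega$ by the arc $\delta\subset\partial D$ that misses the third point of $\mu\cap D$. The two crossings have opposite signs, so a neighborhood of $\mu\cup\delta$ in $\partial_+W$ is a pair of pants. One boundary curve is parallel to $\mu$. A second, $\mu_1$, follows $\omega\cup\delta$; it misses $D$ and meets $D'$ once. The third, $\mu_2$, meets $D$ once.

Attach a 2-handle to $N$ along $\mu_1$. By a handle slide, the result is $W$ with 2-handles along $\mu_1$ and $\mu_2$. The handle along $\mu_2$ cancels the 1-handle dual to $D$, and then the handle along $\mu_1$ cancels the one dual to $D'$. What remains is $W$ cut along $D\cup D'$. This is connected, so it is a compression body of genus $n-1$, namely $C$. The cocore of the added 2-handle is the required arc.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose $k$ of the $h_j$ equal $1$ and $m$ of them exceed $1$. Put $n'=n+\sum_j(h_j-1)$. Then $N$ is tg-hyperbolic and $\vol(N)\leq V(n'+m,k)$, with equality if $m=0$.
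\end{lemma}

\begin{proof}
For $m=0$, the structure below is that of \cite{FMP2}. Realize the $t$ tetrahedral blocks by $\Dr_\theta$. Realize the tetrahedra of the $j$th cone by $\Delta(\zeta_j,\theta)$, with the apex at the cone point and with $\zeta_j=\pi/3$ if $h_j=1$. All gluings can be made isometric. Each torus is tiled by two equilateral Euclidean triangles and gives a complete cusp.

There are $m+1$ compact edges. The edge inside a cone with $h_j>1$ has total angle $(12h_j-6)\zeta_j$. The edge $e$ has total angle
\[ 6t\theta+\sum_j(12h_j-6)\,\eta(\zeta_j,\theta), \]
which increases with $\theta$ from $0$ to more than $2\pi$. So the $m+1$ total angles can be prescribed freely in $(0,2\pi]$, and the shapes depend smoothly on them. Making them all $2\pi$ gives a tg-hyperbolic structure.

There are $n'+m-k$ compact tetrahedra. Take $\theta=\theta_{n'+m,k}$, and $\zeta_j=\theta$ whenever $h_j>1$. Then the volume is $V(n'+m,k)$, and the $m+1$ total angles add up to $2\pi$. If $m=0$, this is the hyperbolic structure. Otherwise, increase each total angle to $2\pi$. By Schl\"afli's formula, the volume decreases.
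\end{proof}

\section{Cusp Neighborhoods}\label{sec:cusps}

In this section and the next, $N$ is any tg-hyperbolic manifold with $\chi(N)<0$, and $\partial N$ denotes its geodesic boundary. We regard $\pi_1(N)$ as a subgroup of $G=\mathrm{PSL}_2(\mathbb C)$.

\begin{lemma}\label{lem:free}
Two distinct maximal cusp subgroups $\Lambda,\Lambda'$ of $\pi_1(N)$ generate their free product.
\end{lemma}

\begin{proof}
The group $\Gamma=\langle\Lambda,\Lambda'\rangle$ is nonelementary and has infinite covolume. By tameness \cite{CG}, $\mathbb H^3/\Gamma$ is the interior of a compact aspherical manifold $X$, and $\partial X$ has a component of genus at least $2$. Recall that $b_1(X)\geq\frac12b_1(\partial X)$.

If $\Lambda$ and $\Lambda'$ were conjugate in $\Gamma$, then $b_1(X)\leq2$, which is impossible since $\partial X$ also contains a torus. So they give two boundary tori. Since $\Gamma$ has four generators, $H_1(X)=\Z^4$ and the rest of $\partial X$ is one surface of genus $2$. Hence $\chi(X)=-1$ and $b_2(X)=2$. The cokernel of $H_2(\partial X)\to H_2(X)$ thus has rank zero. It embeds in the torsion-free group $H_2(X,\partial X)\cong H^1(X)$, so the two tori generate $H_2(X)$.

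The map $\Lambda*\Lambda'\to\Gamma$ is therefore bijective on $H_1$ and surjective on $H_2$. By Stallings' theorem \cite{St}, it is bijective on all lower central quotients. Since $\Z^2*\Z^2$ is residually nilpotent, the map is injective.
\end{proof}

The next proof adapts the paradoxical decompositions of Culler and Shalen \cite{CS}, using the amenability argument of Furstenberg and Zimmer to pass to the sphere at infinity. A related bound for a single cusp appears in \cite{ACS} and \cite[Lemma 3.1]{Agol}.

\begin{lemma}\label{lem:pi}
At the fixed point of each maximal cusp subgroup, place the horoball whose boundary has quotient area $\pi$. These horoballs have disjoint interiors.
\end{lemma}

\begin{proof}
Let $\Lambda$ fix $\infty$, let $\Lambda'$ fix $0$, and let $\Gamma=\Lambda*\Lambda'$. Let $Z\subset\Gamma$ be the set of elements whose reduced word does not begin with a letter from $\Lambda$. The sets $aZ$ for $a\in\Lambda$ are disjoint, and so are the sets $b(\Gamma\setminus Z)$ for $b\in\Lambda'$.

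Consider the functions $f\in L^\infty(G)$ that satisfy
\[ 0\leq f\leq1,\qquad \sum_{a\in\Lambda}f(ax)\leq1,\qquad \sum_{b\in\Lambda'}\bigl(1-f(bx)\bigr)\leq1 \]
almost everywhere. One example is the indicator function of $Z\mathcal F$, where $\mathcal F$ is a measurable fundamental domain for the left action of $\Gamma$ on $G$. These functions form a weak-$*$ compact convex set that is invariant under right translation. The upper triangular subgroup $P$ is solvable, so it has a fixed point in this set. We obtain a function $f$ on $G/P=\mathbb C\cup\{\infty\}$ satisfying the same inequalities.

Let $A$ be the Euclidean coarea of $\Lambda$ in the coordinate $z$, and let $A'$ be that of $\Lambda'$ in the coordinate $1/z$. Rescale $z$ so that $A=A'$. Integrating over fundamental parallelograms gives
\[ 2A\geq\int_{\mathbb C}f+\int_{\mathbb C}(1-f)|z|^{-4}\geq\int_{\mathbb C}\min\{1,|z|^{-4}\}=2\pi. \]
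So the horoball at $\infty$ begins at height $\sqrt{A/\pi}\geq1$, while the one at $0$ has diameter $\sqrt{\pi/A}\leq1$.
\end{proof}

\section{Volume Calculations}\label{sec:volume}

Let $N$ have $k$ cusps and put $n=1-\chi(N)$, so that $\area(\partial N)=4\pi(n-1)$. Let $2r$ be the least distance between two boundary planes of the universal cover. Let $\theta$ and $\eta$ correspond to $r$ under \eqref{eq:r}. Define $R'<R$ by
\[ \cosh^2R'=\tfrac43\cosh^2r,\qquad \cosh^2R=\tfrac32\cosh^2r, \]
and put $\tau=\tanh r$, $s'=\tanh R'$ and $s=\tanh R$. Then $1/\sqrt3<s<1$. Define $\alpha$, $\beta$ and $\epsilon$ by
\[ 4\pi\alpha=\vol(\Dr_\theta)+6r\theta,\qquad 4\pi\alpha+\beta=2\vol(\Di_\theta)+6r\eta,\qquad \epsilon=\tfrac12R-\alpha. \]
Our goal is the inequality
\begin{equation}\label{eq:goal}
\vol(N)\geq4\pi n\alpha-2\pi r+k\beta.
\end{equation}
We first run the packing argument of Rogers, B\"or\"oczky \cite{Bor} and Miyamoto \cite{Miy}, keeping track of a remainder $Q$. We then show that each cusp contributes at least $\beta$ to $Q$.

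\subsection*{Near the boundary}

Suppose a point lies between two boundary planes that are $2a\geq2r$ apart. If the perpendiculars from it to the planes have lengths $\rho_1,\rho_2$ and make an angle $\gamma$, then
\begin{equation}\label{eq:angle}
\cosh2a=\sinh\rho_1\sinh\rho_2-\cosh\rho_1\cosh\rho_2\cos\gamma.
\end{equation}
For $\rho_1=\rho_2=\rho$ this reads $\cosh a=\cosh\rho\sin(\gamma/2)$. In particular, $\gamma\geq\gamma_0:=\arccos(-1/3)$ when $\rho=R$. Among three directions, two make an angle at most $2\pi/3$, and among four, two make an angle at most $\gamma_0$. So a point equidistant from three planes has $\rho\geq R'$, and a point equidistant from four has $\rho\geq R$.

Fix a boundary plane $\Pi$. Let the other planes $\Pi_i$ be at distances $2a_i$ from it, with common perpendiculars ending at $o_i\in\Pi$. Put $\tau_i=\tanh a_i$. The bisector of $\Pi$ and $\Pi_i$ lies over $x\in\Pi$ at height $\artanh u_i(x)$, where
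\[ u_i(x)=\tau_i\cosh d(x,o_i), \]
as long as $u_i(x)<1$. The function $u=\inf_i u_i$ descends to $\partial N$ and describes the cut locus. Therefore
\[ \vol(N)=\int_{\partial N}F(u),\qquad\text{where } F(\tanh\rho)=\tfrac12(\rho+\sinh\rho\cosh\rho). \]

The set $\{u\leq s\}$ is tiled by the cells $\{u=u_i\leq s\}$ with $a_i<R$. Each cell contains $o_i$ in its interior. Otherwise the midpoint of the common perpendicular would be within $a_i$ of a third plane. Applying \eqref{eq:angle} to that plane and to whichever of $\Pi,\Pi_i$ has $\gamma\leq\pi/2$ would give $\cosh2r\leq\sinh^2R$, which is false.

A cell is cut from the disk $D_i=\{u_i\leq s\}$ by chords $\{u_i=u_j\}$. By the remarks on equidistant points, $u_i\geq s'$ on each chord, and no two chords meet in the interior of $D_i$. Coning from $o_i$ divides the cell into sectors of $D_i$ and right triangles. At the vertices of such a triangle, $u$ takes the values $\tau_i$, $w_0$ and $s$, where $w_0\geq s'$ is the value at the right angle. We call it a \emph{model triangle} if $\tau_i=\tau$ and $w_0=s'$.

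Let $\Phi(w)=w(\frac12\artanh w-\alpha)$. Then $\Phi'=F-\alpha$, so $\Phi$ is convex. If $\varphi$ is the polar angle at $o_i$, the area element is $du\,d\varphi/\tau_i$. Thus a sector or triangle $P$ satisfies
\begin{equation}\label{eq:piece}
\int_P(F(u)-\alpha)=\frac1{\tau_i}\int\bigl(\Phi(w)-\Phi(\tau_i)\bigr)\,d\varphi,
\end{equation}
where $w$ is the value of $u$ at the end of the ray with angle $\varphi$. On a triangle, write $w^2=w_0^2+(s^2-w_0^2)y^2$ with $0\leq y\leq1$. Right triangle trigonometry shows that $d\varphi$ is a positive constant times $dy/\bigl(w(w^2-\tau_i^2)\bigr)$.

\begin{claim}\label{cl:model}
On a model triangle, $\int\Phi(w)\,d\varphi=0$. Also $R'<2\alpha<R$, the product $\epsilon s$ decreases with $r$, and $0.02<\epsilon s<0.022$.
\end{claim}

\begin{proof}
The symmetry planes of $\Dr_\theta$ cut it into the regions over $24$ model triangles. These have total area $4\pi-12\theta$ and total polar angle $12\theta$. Since $-\Phi(\tau)/\tau=\alpha-r/2$, formula \eqref{eq:piece} and the definition of $\alpha$ give the first statement.

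On a model triangle, $w^2-\tau^2$ is proportional to $3+y^2$, and $\rho=\artanh w$ satisfies $\cosh^2\rho=8\cosh^2R/(9-y^2)$. So $2\alpha$ is the mean of $\rho\in[R',R]$ with respect to $dy/(3+y^2)$. Likewise $2\epsilon s$ is the mean of
\[ s(R-\rho)=\int_{\sqrt{8/(9-y^2)}}^1\left(1-\frac{x^{-2}-1}{\sinh^2R}\right)^{-1/2}\frac{dx}x. \]
This decreases with $r$. As $r\to0$, we have $\alpha\to v_8/4\pi$ and $\epsilon s\to0.0217\ldots$. The integral is at least $\frac12\log\frac{9-y^2}8\geq\frac12(1-y^2)\log\frac98$, and $1-y^2$ has mean $4-6\sqrt3/\pi>0.69$. This gives $\epsilon s>0.02$.
\end{proof}

\begin{claim}\label{cl:triangle}
On every triangle, \eqref{eq:piece} is nonnegative. If $\tau_i=\tau$, then moreover $\int\Phi(w)\,d\varphi\geq0$.
\end{claim}

\begin{proof}
We use the following observation twice. Suppose a function on $[0,1]$ has nonnegative integral and can change sign only from negative to positive. Then its product with a positive nondecreasing function also has nonnegative integral.

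Let $\bar w(y)\leq w(y)$ belong to the model triangle. The ratio
\[ \frac{\bar w^2-\tau^2}{w^2-\tau^2}=1-\frac{(w_0^2-s'^2)(1-y^2)}{w^2-\tau^2} \]
is nondecreasing in $y$. By Claim \ref{cl:model},
\[ \int_0^1\frac{\artanh w-2\alpha}{w^2-\tau^2}\,dy\geq\int_0^1\frac{\artanh\bar w-2\alpha}{w^2-\tau^2}\,dy\geq0. \]
This proves the second statement.

Now let $J(x,w)=(\Phi(w)-\Phi(x))/(w-x)$, which increases in both variables. Since $\Phi(\tau)<0$, the last inequality gives $\int_0^1J(\tau,w)\frac{dy}{w(w+\tau)}\geq0$. Multiply the integrand by the nondecreasing function $(w+\tau)/(w+\tau_i)$, and then increase $J(\tau,w)$ to $J(\tau_i,w)$. The result is a positive multiple of \eqref{eq:piece}.
\end{proof}

Let $U\subset N$ be the set of points farther than $R$ from $\partial N$, and let $\Omega=\{u>s\}\subset\partial N$. Let $K$ be the total geodesic curvature, taken positively, of the circular arcs of those sectors that have $a_i\leq R'$. The remainder is
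\[ Q=\vol(U)+\tfrac s2\area(\partial U)+\epsilon\bigl(\area(\Omega)+K\bigr). \]

\begin{lemma}\label{lem:Q}
$\vol(N)\geq4\pi n\alpha-2\pi r+Q$.
\end{lemma}

\begin{proof}
We add up the contributions to $\int_{\partial N}(F(u)-\alpha)=\vol(N)-4\pi(n-1)\alpha$. We have $F(s)-\alpha=\epsilon+\frac s2\cosh^2R$ and $\area(\partial U)=\cosh^2R\,\area(\Omega)$. So $\Omega$ contributes $Q-\epsilon K$.

A sector of angle $\varphi$ contributes $\epsilon s\varphi/\tau_i+\varphi(\alpha-a_i/2)$. This is nonnegative, because $\Phi$ is convex and $\Phi(0)=0<\Phi(s)$. Its arc has total curvature $s\varphi/\tau_i$, and the second term is positive if $a_i\leq R'$.

Combining this with Claim \ref{cl:triangle}, every cell contributes at least its share of $\epsilon K$. A cell with $a_i=r$ contributes at least $2\pi(\alpha-r/2)$ more. There are at least two such cells in $\partial N$, one at each end of a shortest common perpendicular.
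\end{proof}

\subsection*{Near a cusp}

By lifting $\overline\Omega$ to distance $R$ from $\partial N$, we regard all the terms of $Q$ as nonnegative measures on $\overline U$.

Put a cusp at $\infty$ in the upper half-space, with translation lattice $\Lambda$. The $R$-neighborhoods of the half-spaces behind the boundary planes are cut out by Euclidean balls, and the lift of $U$ is the complement of these balls. A ball of radius $b$ has its center at height $bs$. Normalize so that a largest ball $B_0$ has radius $1$. If balls of radii $b,b'$ come from planes that are $2a$ apart, the horizontal distance $D$ between their centers satisfies
\begin{equation}\label{eq:D}
D^2=\frac{(b-b')^2+4bb'\cosh^2a}{\cosh^2R}\geq\frac83\,bb'.
\end{equation}

On the boundary of a ball, let $h$ be the vertical component of the outward unit normal. Suppose a vertical line from $\infty$ first meets a ball of radius $b$, at height $z=b(s+h)$. Per unit of horizontal Euclidean area, such lines contribute
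\begin{equation}\label{eq:density}
\frac1{2z^2}+\frac s{2z^2h}=\frac{f(h)}{b^2},\qquad\text{where } f(h)=\frac1{2h(s+h)},
\end{equation}
to $\vol(U)+\frac s2\area(\partial U)$. Integrals of $f$ will be taken with respect to horizontal area. Over the cap $\{h>c\}$ of $B_0$, the integral is $\pi\log\frac{s+1}{s+c}$.

We next look at how the translates of $B_0$ hide parts of this cap, in the spirit of the proof of Thue's theorem on circle packings. Let $c\geq1/3$. The translate by $v\in\Lambda$ hides the segment of the cap beyond a vertical plane at distance $p=|v|/2\geq\sqrt{2/3}$ from the axis. This segment is empty unless $p<\sqrt{8/9}$.

\begin{claim}\label{cl:segments}
There are at most six nonempty segments, they are disjoint, and the corresponding planes have $a_i<R'$.
\end{claim}

\begin{proof}
If $v\neq\pm v'$ are congruent modulo $2\Lambda$, then $|v\pm v'|^2\geq32/3$, so $|v|^2+|v'|^2\geq32/3>64/9$. Thus each of the three nonzero classes modulo $2\Lambda$ gives at most two segments, and the zero class gives none. A point in two segments would be at horizontal distance less than $\sqrt{8/9}$ from three centers. Two of those would be less than $\sqrt{8/3}$ apart, contrary to \eqref{eq:D}. The last statement follows from $p=\cosh a_i/\cosh R$.
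\end{proof}

Now take $c=1/3$. The cap projects orthogonally to a disk in the plane $\Pi$ of $B_0$, say of radius $d$. With nothing hidden, the cap and the region above it would contribute
\[ Q_0=\int_{\{h>1/3\}}f+2\pi\epsilon(\cosh d-1) \]
to $Q$. A segment subtends an angle $2\psi$ at the axis, where $\cos\psi=p/\sqrt{8/9}$, so $\psi\leq\pi/6$. Its two boundary circles meet on the sphere at the angle $\arctan(3\tan\psi)$, and projection to $\Pi$ is conformal.

Hiding the segment removes its projection from $\Omega$ and adds an arc of $\partial D_i$ to $K$. By the Gauss--Bonnet theorem applied to that projection, $\area(\Omega)+K$ increases by
\[ E(\psi)=2\arctan(3\tan\psi)-2\psi\cosh d. \]
The net loss to $Q$ is $\mathcal L(\psi)=Y(\psi)-\epsilon E(\psi)$, where $Y(\psi)$ is the integral of $f$ over the segment.

\begin{claim}\label{cl:loss}
We have $\mathcal L(\pi/6)>0$, and $\mathcal L(\psi)\leq\mathcal L(\pi/6)$ for $0\leq\psi\leq\pi/6$.
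\end{claim}

\begin{proof}
The function $E$ is concave. With $\ell=\sqrt{8/9}\sin\psi$, we have
\[ Y'(\psi)=\int_0^1\frac{\ell^2\,dy}{h(s+h)},\qquad h^2=\tfrac19+\ell^2(1-y^2). \]
Both $h/\ell$ and $(s+h)/\ell$ decrease with $\ell$, so $Y$ is convex. Hence $\mathcal L$ is convex, with $\mathcal L(0)=0$. When $\psi=\pi/6$, the segment has horizontal area $\frac89(\frac\pi6-\frac{\sqrt3}4)>0.08$. On it $h\leq1/\sqrt3<s$, so $f\geq\sqrt3/(4s)$. Therefore
\[ sY(\pi/6)>0.034>0.022\cdot\tfrac\pi3>s\epsilon E(\pi/6).\qedhere \]
\end{proof}

Put $h_0=1/\sqrt3$ and $L=\log\frac{s+1}{s+h_0}=\int_{h_0}^1\frac{dh}{s+h}$.

\begin{claim}\label{cl:beta}
We have $\beta=Q_0-6\mathcal L(\pi/6)$. Moreover,
\[ \beta<1.411,\qquad \beta<4.53L,\qquad (1+s)\beta<4/\sqrt3. \]
\end{claim}

\begin{proof}
Cut two copies of $\Di_\theta$ into six pieces, according to the nearest truncation triangle. Assemble the pieces around the edge that runs to the ideal vertex. This gives the region under the bisectors over a regular hexagon in $\Pi$ with angles $2\eta$. It is the configuration in which six unit balls surround $B_0$ at distance $\sqrt{8/3}$, so there are six segments with $\psi=\pi/6$. The vertices of the hexagon are the points $o_i$, all $a_i$ equal $r$, and all triangles are model triangles. The count in Lemma \ref{lem:Q} is therefore exact here:
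\[ 2\vol(\Di_\theta)-(4\pi-12\eta)\alpha=12\eta(\alpha-r/2)+Q_0-6\mathcal L(\pi/6). \]
This is the first statement. Substituting for $E(\pi/6)$ gives $\beta=\int_Xf+2\pi\epsilon$, where $X$ is the regular Euclidean hexagon of inradius $\sqrt{2/3}$.

The inscribed disk of $X$ is $\{h\geq h_0\}$ and contributes $\pi L$. On the rest of $X$, the function $(s+h_0)f$ decreases with $s$. So does $(s+h_0)\epsilon$, by Claim \ref{cl:model}. Since $(s+h_0)L$ increases with $s$, the ratio $\beta/L$ decreases. Since $L$ and $(1+s)L$ decrease, so do $\beta$ and $(1+s)\beta$. The three bounds now follow from the limits as $r\to0$, which are $s\to h_0$, $L\to0.3119\ldots$ and $\beta\to5v_3-v_8=1.4108\ldots$.
\end{proof}

\begin{lemma}\label{lem:cusp}
$Q\geq k\beta$.
\end{lemma}

\begin{proof}
Write the coarea of $\Lambda$ as $A=\pi t^2$. By Lemma \ref{lem:pi}, it is enough to show that the horoball above height $t$, taken modulo $\Lambda$, contributes at least $\beta$. Vertical lines that reach height $t$ without meeting a ball contribute $1/(2t^2)=\pi/(2A)$ per unit area.

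\medskip
\textbf{Case One:} $A\geq3.04$.
\medskip

We divide the vertical lines into three classes and show that each has mean contribution at least $\beta/A$. This is clear for lines that meet no ball above height $t$, as $\pi/2>\beta$.

Suppose a line first meets a ball of radius $b$ that is not a translate of $B_0$. By \eqref{eq:D}, the centers of the translates of these two balls are horizontally at least $b\sqrt{8/3}$ apart. Thue's theorem that the hexagonal circle packing is densest gives $A\geq8b^2/\sqrt3$. So \eqref{eq:density} is at least $4/(\sqrt3(1+s)A)>\beta/A$.

It remains to treat the lines that first meet $B_0$. The cap $\{h>h_0\}$ of $B_0$ meets no other sphere. Indeed, at a common point the other normal would be at least as close to vertical, so the two normals would make an angle less than $2\arccos h_0=\gamma_0$. The top of $B_0$ lies in no other ball, and the cap is higher than every center. So the whole cap is visible from $\infty$.

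Put $c=t-s$. If $c\leq h_0$, then since $f$ is decreasing, its mean over our lines is at least its mean over this cap. That mean is $\frac32L\geq4.56L/A>\beta/A$. If $h_0<c<1$, the mean is
\[ \frac1{1-c^2}\log\frac{s+1}{s+c}\geq\frac1{(1+s)(1+c)}=\frac\pi A\cdot\frac{s+c}{1+s}\cdot\frac{s+c}{1+c}\geq\frac{\pi(\sqrt3-1)^2}A>\frac\beta A. \]
If $c\geq1$, there are no such lines.

\medskip

From now on $A<3.04$. The length $\lambda$ of a shortest vector of $\Lambda$ satisfies $8/3\leq\lambda^2\leq2A/\sqrt3<3.52$. Every point of the plane is therefore within squared distance $(\lambda^2+A^2/\lambda^2)/4<1.537$ of the axis of a translate of $B_0$. By \eqref{eq:D}, every other ball has $b<1/\sqrt3$. Its top is at height $b(1+s)<s+1/3$. So above height $s+1/3$ there are only the translates of $B_0$.

\medskip
\textbf{Case Two:} $A<3.04$ and $t\leq s+1/3$.
\medskip

The cap $\{h>1/3\}$ lies in the horoball. By Claims \ref{cl:segments}, \ref{cl:loss} and \ref{cl:beta}, its visible part contributes at least $Q_0-6\mathcal L(\pi/6)=\beta$.

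\medskip
\textbf{Case Three:} $A<3.04$ and $c:=t-s>1/3$.
\medskip

Here $s+c<0.984$, so $s<0.651$. We count $\pi/2$, plus the integral of $f-1/(2t^2)$ over the visible part of the cap $\{h>c\}$, plus the share of $\epsilon K$ from the arcs that bound the hidden segments. Over the whole cap, the integral is
\[ I(s,c)=\pi\log\frac{s+1}{s+c}-\frac{\pi(1-c^2)}{2(s+c)^2}. \]
Where $s+c<1$, the derivatives
\[ \frac{\partial I}{\partial c}=\pi\,\frac{1+sc-(s+c)^2}{(s+c)^3},\qquad \frac{\partial I}{\partial s}=\frac{\pi(1-c)}{s+c}\left(\frac{1+c}{(s+c)^2}-\frac1{s+1}\right) \]
are positive. Hence $I(s,c)\geq I(h_0,1/3)>0.042$.

Consider one segment, and put $q=\sqrt{1-p^2}\leq h_0$. Parametrize its arc in the vertical plane by $h=q\cos\xi$ for $|\xi|\leq\xi_0$, where $\cos\xi_0=c/q\geq h_0$. On the segment, $f-1/(2t^2)\leq s/(2h(s+h)^2)$. The horizontal area element is $h\,dh$ times angle, and the angular width at level $h$ is at most $2\sqrt{q^2-h^2}/p$. Using $q\leq h_0<s$, the integral over the segment is at most
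\[ \frac{sq^2}p\int_0^{\xi_0}\frac{\sin^2\xi\,d\xi}{(s+q\cos\xi)^2}\leq\frac1{\sqrt2}\int_0^{\xi_0}\frac{\sin^2\xi\,d\xi}{(1+\cos\xi)^2}=\frac{2\tan(\xi_0/2)-\xi_0}{\sqrt2}. \]

Projection to $\Pi$ divides lengths by $\cosh R$, and $\partial D_i$ has curvature $s/\sqrt{s^2-\tau_i^2}=(sp/q)\cosh R$. By Claim \ref{cl:model}, the arc's share of $\epsilon K$ is
\[ \epsilon sp\int_{-\xi_0}^{\xi_0}\frac{d\xi}{s+q\cos\xi}\geq0.02\cdot\sqrt{2/3}\cdot\frac{2\xi_0}{1.23}\geq0.026\,\xi_0. \]
The difference of these two bounds is convex in $\xi_0$. It vanishes at $0$ and is less than $0.032$ at $\arccos h_0$. So the cusp contributes more than
\[ \pi/2+0.042-6(0.032)>1.42>\beta.\qedhere \]
\end{proof}

We can now prove the lower bound.

\lowerthm*

\begin{proof}
Lemmas \ref{lem:Q} and \ref{lem:cusp} give \eqref{eq:goal}. Its right side is
\[ (n-k)\vol(\Dr_\theta)+2k\vol(\Di_\theta)+r\bigl(6(n-k)\theta+6k\eta-2\pi\bigr). \]
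By Schl\"afli's formula, its derivative in $r$ is $6(n-k)\theta+6k\eta-2\pi$. This is increasing and vanishes at $\theta=\theta_{n,k}$. So the right side is smallest there, where it equals $V(n,k)$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\mainthm*

\begin{proof}
If $m=0$ then $\chi(M)=0$, so we treat both parts together. Let the components of $\partial M$ have genera $h_j$. Then $g(M)\geq\sum h_j$ and $\chi(M)=\sum(1-h_j)$. The hypothesis therefore gives $n>\sum(3h_j-2)\geq k$, so Construction \ref{con:N} produces a manifold $N$.

Since $n-1\geq g(M)$, stabilization gives a splitting $M=H\cup C$ of genus $n-1$, where $H$ is a handlebody and $\partial_-C=\partial M$. By Lemma \ref{lem:arc}, there is an arc in $C$ with ends on $\partial H$ and exterior $N$. The union of $H$ and a neighborhood of this arc is a genus $n$ handlebody with complement $N$. By Lemma \ref{lem:upper}, $N$ is tg-hyperbolic, and its volume is at most $V(n-\chi(M)+m,k)$, with equality if $m=0$.

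Conversely, any tg-hyperbolic complement of a genus $n$ handlebody in $M$ has $k$ cusps and Euler characteristic $\chi(M)+1-n$. By Theorem \ref{thm:lower}, its volume is at least $V(n-\chi(M),k)$.
\end{proof}

\toricor*

\begin{proof}
The compression body $C$ above is a boundary connected sum of $k$ thickened tori and $n-1-k\geq a$ solid tori. Drilling out the cores of $a$ of the solid tori leaves a compression body. So the resulting manifold $M'$ has $k+a$ boundary tori and $g(M')<n$. Theorem \ref{thm:main} for $M'$ gives a complement of volume $V(n,k+a)$, and Theorem \ref{thm:lower} shows that none is smaller.
\end{proof}

\section{Genus Bounds}\label{sec:sharp}

In this section, we show that the conclusion of Theorem \ref{thm:main}(1) can fail when $n=g(M)$. We use three facts about free groups.
\begin{enumerate}
\item A free group $F_n$ is bi-orderable, and no proper quotient of it maps onto $F_n$.
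\item The kernel of a surjection $F_{n+1}\to F_n$ is the normal closure of a member of a basis (Nielsen; see \cite[Section I.2]{LS}).
\item No proper nonempty subword of a cyclically reduced word lies in the normal closure of that word \cite{Wei}.
\end{enumerate}

\begin{lemma}\label{lem:corank}
Suppose a tg-hyperbolic manifold $N$ has an ideal triangulation with $n\geq2$ tetrahedra and one edge. Then $\pi_1(N)$ does not map onto $F_n$.
\end{lemma}

\begin{proof}
Let $X$ be the dual graph, so that $\pi_1(X)$ is free of rank $n+1$. We obtain $\pi_1(N)$ by killing the meridian $\mu$ of the edge. This is a reduced loop that crosses each edge of $X$ three times. At each vertex it turns once between each pair of half-edges.

Suppose there is a surjection. The kernel of $\pi_1(X)\to F_n$ is the normal closure of a basis element, which we represent by a reduced loop $\gamma$. Let $\tilde X$ be the cover with deck group $F_n$, and let $\tilde\mu,\tilde\gamma$ be lifts. The translates of $\tilde\gamma$ generate $H_1(\tilde X)$, so $\tilde\mu=\delta\tilde\gamma$ as 1-cycles for some $\delta\in\Z F_n$.

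For an oriented edge $e$ of $\tilde X$, define $f_e\in\Z F_n$ by letting the coefficient of $g$ be the coefficient of $ge$ in $\tilde\mu$. Define $u_e$ in the same way from $\tilde\gamma$. Then $f_e=\delta u_e$ and $f_{ge}=f_eg^{-1}$.

\medskip
(a) \emph{The loop $\tilde\mu$ crosses no edge in both directions.} Otherwise $\mu=pwp^{-1}w'$ cyclically, where $p$ is an edge and the loops $w,w'$ both die in $F_n$. We may assume that the third crossing of $p$ lies in $w'$. Attaching disks to $X$ along $w$ and $w'$ gives a complex that collapses to $X\setminus p$ with a disk along $w$. Its fundamental group is a proper quotient of a free group of rank $n$ and maps onto $F_n$, which is impossible.

It follows that each $f_e$ has between one and three terms. Also, if $e$ and $e'$ share a vertex, then the turn of $\mu$ between them gives a common element in the supports of $f_e$ and $f_{e'}$.

\medskip
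(b) \emph{The element $\delta$ has at least two terms.} By fact (3), $\tilde\gamma$ is an embedded circle. If $\delta$ had one term, then by (a) the loop $\tilde\mu$ would lie in a translate of this circle, and $\mu$ would be a power of $\gamma$. Then $\pi_1(N)$ would be a nontrivial free product, although $N$ is irreducible and boundary-irreducible.

\medskip
(c) \emph{The support of $\delta$ generates $F_n$.} Here we choose $\tilde\gamma$ so that the support contains $1$. Let $H$ be the subgroup it generates, and split $u_e$ according to the cosets $Hg$. By (b) and orderability, each nonzero part gives at least two terms of $f_e$. So $f_e$ is supported in one coset. By (a), adjacent edges give the same coset, and hence all edges do. Since $f_{ge}=f_eg^{-1}$, this forces $H=F_n$.

\medskip
For nonzero $f\in\Z F_n$, let $P(f)\subset\mathbb R^n$ be the convex hull of the image of its support in $\Z^n$. Since $\Z F_n$ has no zero divisors, comparing extreme terms gives $P(f_e)=P(\delta)+P(u_e)$. Now $P(\delta)$ has dimension $n$ by (c), while $P(f_e)$ has dimension at most $2$. This is a contradiction unless $n=2$ and every $P(f_e)$ is a nondegenerate triangle.

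In that case, the image $\bar f_e$ of $f_e$ in $\mathbb C[\Z^2]$ is a unit times $1\pm a\pm b$, for independent monomials $a,b$. It is irreducible. Indeed, its zero set is the preimage of a thrice-punctured sphere under the covering $(a,b):(\mathbb C^*)^2\to(\mathbb C^*)^2$. This preimage is smooth and reduced, and it is connected because that sphere carries the fundamental group of $(\mathbb C^*)^2$.

The Newton polygons of $\bar\delta$ and $\bar u_e$ lie in $P(\delta)$ and $P(u_e)$ and have the same sum, so they equal them. Hence $\bar u_e$ is a monomial, and the triangles $P(f_e)$ are translates of one another.

Let $T_1,\dots,T_4$ be the triangles of the four edges leaving a vertex of $\tilde X$. The four $f_e$ sum to zero, so the four monomials do too. After relabeling, $T_1=T_2$ and $T_3=T_4$. The turns from the first edge to the third and fourth give two vertices of $T_1$ that are also vertices of $T_3$. So all four triangles coincide, and $P(f_e)$ does not depend on $e$. This contradicts $f_{ge}=f_eg^{-1}$.
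\end{proof}

\sharpthm*

\begin{proof}
Hyperbolic volumes are well-ordered, so some handlebody complement $N$ realizes $v_n^{min}(M)$. We obtain $M$ from $N$ by adding 2-handles and a 3-handle. Hence $\pi_1(N)$ maps onto $\pi_1(M)=F_g$, and so onto $F_n$. By Theorem \ref{thm:miy} and Lemma \ref{lem:corank}, $\vol(N)\neq V(n,0)$. Theorem \ref{thm:lower} completes the proof.
\end{proof}

\end{document}
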